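# Fluctuations and large deviations for the stationary log-gamma polymer on a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary free energy of the log-gamma polymer on a strip of width $N$. Bryc and Wesołowski established its phase diagram as a law of large numbers for the total increment. We determine the whole profile up to an error $o(\sqrt N)$, in every phase, for boundary parameters that vary arbitrarily with $N$ in a compact set. We prove a sample-path large deviation principle with an explicit rate function for all boundary parameters. Finally, in each phase we find exactly how many increments can be approximated in total variation by the half-space stationary measure.

## 1. Introduction

The log-gamma polymer of Seppäläinen [S] is an exactly solvable model in the Kardar–Parisi–Zhang (KPZ) class. In the quadrant its stationary free-energy profiles are random walks, but boundaries create correlations. Barraquand and Corwin [BC] constructed stationary measures in a half-space. Barraquand, Corwin and Yang [BCY] described the stationary measure on a strip through two reweighted walks, and Barraquand [B] computed its Laplace transform.

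Bryc and Wesołowski [BW] found the phase diagram on the strip. They also proved that any fixed number of increments converges to a half-space stationary measure. Ouyang [O] gave another proof of this convergence and obtained exact asymptotics of the normalizing constants.

Much more is known for open exclusion processes. Their stationary fluctuations are described in [DEL, BWW, WY, BZ, BNW], their large deviations in [DLS, BZ, HeY], and total variation approximations in [NS, SY]. Barraquand and Le Doussal [BLD] predicted that one two-parameter family of processes is the scaling limit of the stationary measures of all KPZ models on an interval.

In this paper we answer all three questions for the log-gamma polymer, throughout its phase diagram. In particular, we confirm the prediction of [BLD] for this model, including infinite limiting parameters.

The proofs start from a change of variables in [BW, Lemma B.1]. It is a discrete form of a transformation studied in [MY, HaY], and it is developed for two walks in [O]. We use it to represent the measure on the *entire* strip. We combine this with the "zero mode" of [BLD, BCY] and with log-concavity, which replaces local limit theorems for conditioned walks.

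### 1.1. Log-gamma polymer model

We write $X\simeq\mathrm{Gamma}(p)$ if $X$ has density $x^{p-1}e^{-x}/\Gamma(p)$. The ratio of independent $\mathrm{Gamma}(p)$ and $\mathrm{Gamma}(q)$ variables has law $\mathrm{Beta}_{II}(p,q)$. We put $\psi=\Gamma'/\Gamma$, and $o_P$, $O_P$ denote orders in probability.

Fix $\alpha>0$ and $u,v>-\alpha$. Place independent weights $\omega_{j,m}$ on the strip $\{0\le m\le j\le m+N\}$. The law of $1/\omega_{j,m}$ is $\mathrm{Gamma}(\alpha+u)$ if $j=m$, $\mathrm{Gamma}(\alpha+v)$ if $j=m+N$, and $\mathrm{Gamma}(2\alpha)$ otherwise. The partition function solves $Z_{j,m}=\omega_{j,m}(Z_{j-1,m}+Z_{j,m-1})$ for $m\ge1$, with $Z=0$ off the strip. The profile $(\log Z_{m+k,m}-\log Z_{m,m})_{0\le k\le N}$ is a Markov chain in $m$.

By [BCY, Theorem 1.6], its unique stationary law is that of
$$L_k=-\log(X_1\cdots X_k),\qquad 0\le k\le N,$$
where the $X_i$ are distributed as follows. Put $n=N-1$. The variable $X_N\simeq\mathrm{Gamma}(\alpha+v)$ is independent of $(X_i,Y_i)_{i\le n}$, which has density
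$$\frac1{\mathcal Z_N}\,e^{vS_n}A_n^{-u-v}\prod_{i=1}^n(x_iy_i)^{\alpha-1}e^{-x_i-y_i},\qquad S_k=\sum_{i=1}^k\log\frac{x_i}{y_i},\quad A_k=\sum_{j=0}^ke^{S_j}.\tag{1.1}$$
This is [BW, (1.3)] with the independent variable $y_1$ integrated out and the other $y$'s relabeled. Throughout,
$$w=\min\{0,u,v\},\qquad \rho_\pm=-\psi(\alpha\pm w),\qquad \sigma_\pm^2=\psi'(\alpha\pm w),\qquad \kappa^2=2\psi'(\alpha).$$

According to [BW, Theorem 1.1], $L_N/N$ converges to $-\psi(\alpha)$ if $u,v\ge0$, to $\rho_+$ if $v<\min\{0,u\}$, and to $\rho_-$ if $u<\min\{0,v\}$. If $u=v<0$, it converges to the uniform law on $[\rho_-,\rho_+]$.

For $a,b\in(-\infty,\infty]$ define a process $\eta^{a,b}$ on $[0,1]$ as follows.

- For finite $a,b$, it has density proportional to $\exp((a+b)\min_t\beta_t-b\beta_1)$ with respect to a standard Brownian motion $\beta$.
- For finite $b$, $\eta^{\infty,b}$ has density proportional to $e^{-b\mathfrak m_1}$ with respect to the Brownian meander $\mathfrak m$.
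- For finite $a$, $\eta^{a,\infty}_t=\eta^{\infty,a}_{1-t}-\eta^{\infty,a}_1$.
- $\eta^{\infty,\infty}$ is the standard Brownian excursion.

Below, $B,B^+,B^-$ are standard Brownian motions, independent of each other and of $\eta^{a,b}$. Our first main result describes the fluctuations.

**Theorem 1.1.** *Let $(u,v)=(u_N,v_N)$ stay in a compact subset of $(-\alpha,\infty)^2$.*

*(i) If $\kappa\sqrt N\,u\to a$ and $\kappa\sqrt N\,v\to b$ with $a,b\in(-\infty,\infty]$, then in $D[0,1]$*
$$\frac{L_{\lfloor Nt\rfloor}+Nt\,\psi(\alpha)}{\sqrt N}\ \Rightarrow\ \frac\kappa2\big(B_t+\eta^{a,b}_t\big).$$

*(ii) Suppose $\sqrt N\,w\to-\infty$. Put $\Lambda^\pm_t=N\rho_\pm t+\sqrt N\sigma_\pm B^\pm_t$. Let $\mathcal E_N$ be independent of $B^\pm$, with density proportional to $e^{-|u-v|x}$ on $[0,N(\rho_+-\rho_-)]$. Set $\Xi_N=\mathcal E_N$ if $v\le u$, and $\Xi_N=\Lambda^+_1-\Lambda^-_1-\mathcal E_N$ if $u<v$. Then there is a coupling such that*
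$$\sup_{0\le t\le1}\Big|L_{\lfloor Nt\rfloor}-\max\{\Lambda^-_t,\ \Lambda^+_t-\Xi_N\}\Big|=o_P(\sqrt N).$$

Every sequence of parameters in a compact set has a subsequence of type (i) or (ii), so no regime is left out. For finite $a,b$, part (i) follows quickly from Donsker's theorem, as it does for TASEP in [BZ]. The substance lies in the other cases. The profile in (ii) resembles the viscous shocks of [DR].

For fixed parameters the theorem specializes as follows.

**Corollary 1.2.** *Fix $u,v>-\alpha$.*

*(i) If $u,v\ge0$ (maximal current), the limit in Theorem 1.1(i) holds. The process $\eta$ is the excursion if $u,v>0$, the meander if $u>0=v$, the process $\mathfrak m_{1-t}-\mathfrak m_1$ if $u=0<v$, and Brownian motion if $u=v=0$.*

*(ii) If $v<\min\{0,u\}$ (high density), then $(L_{\lfloor Nt\rfloor}-N\rho_+t)/\sqrt N\Rightarrow\sigma_+B_t$.*

*(iii) If $u<\min\{0,v\}$ (low density), then $(L_{\lfloor Nt\rfloor}-N\rho_-t)/\sqrt N\Rightarrow\sigma_-B_t$.*

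*(iv) If $u=v<0$ (coexistence), then $L_{\lfloor Nt\rfloor}/N\Rightarrow p_U(t):=\rho_-\min\{t,U\}+\rho_+(t-U)^+$ with $U$ uniform on $[0,1]$. On a suitable coupling, with $U$ independent of $B^\pm$, for each $t$*
$$\frac{L_{\lfloor Nt\rfloor}-Np_U(t)}{\sqrt N}=\sigma_-B^-_t\mathbf 1_{t<U}+\sigma_+B^+_t\mathbf 1_{t>U}+o_P(1).$$

Indeed, $\mathcal E_N$ is tight in (ii) and (iii), and in (iv) we take $U=\mathcal E_N/(N(\rho_+-\rho_-))$.

Theorem 1.1 also exhibits two crossover windows at a point of the coexistence line. If $N(u-v)\to\lambda\in\mathbb R$, then $L_N/N$ has limiting density proportional to $e^{\lambda x}$ between the limits of $\rho_-$ and $\rho_+$. If $\sqrt N(u-v)\to\lambda>0$, then $(L_N-N\rho_+)/\sqrt N$ converges to a Gaussian minus an independent exponential variable of rate $\lambda$.

Some restriction on $(u_N,v_N)$ is needed. For instance, the single increment $-\log X_N$ is not $o_P(\sqrt N)$ when $\alpha+v=O(N^{-1/2})$. We do not treat parameters that tend to $-\alpha$ or to $\infty$, and we do not obtain rates of convergence.

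### 1.2. Large deviations

Upward jumps of $h_N(t)=L_{\lfloor Nt\rfloor}/N$ have finite cost at speed $N$. We therefore work in $\mathcal X=L^1([0,1],dt+\delta_1)$, on which $h\mapsto h(1)$ is continuous. Let $\mathcal B$ be the set of functions $h(t)=\nu([0,t])$, where $\nu=\dot h\,dt+\nu_s$ is a finite signed measure on $[0,1]$ with singular part $\nu_s\ge0$. Define
$$J(x)=\sup_{\theta>0}\{-\theta x-\log\Gamma(\theta)\},\qquad \Phi=\log[\Gamma(\alpha+w)\Gamma(\alpha-w)].$$
The function $J$ is finite, convex and decreasing. For $h\in\mathcal B$ and bounded $F$ with $\sup F<\alpha$, put
$$I_F(h)=\int_0^1J(\dot h)\,dt+\int_{[0,1]}(\alpha+F)\,d\nu-\int_0^1\log\Gamma(\alpha-F)\,dt+\Phi .$$
Let $\mathcal F$ be the set of nondecreasing $F:[0,1]\to[-u,v]$ with $F(1)<\alpha$, and let $F_\tau=-u\mathbf 1_{[0,\tau)}+v\mathbf 1_{[\tau,1]}$.

**Theorem 1.3.** *For all fixed $u,v>-\alpha$, the profile $h_N$ satisfies the large deviation principle in $\mathcal X$ with speed $N$ and good rate function $I$. This function is infinite off $\mathcal B$, and on $\mathcal B$*
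$$I(h)=\sup_{F\in\mathcal F}I_F(h)\quad\text{if }u+v\ge0,\qquad\qquad I(h)=\inf_{0\le\tau\le1}I_{F_\tau}(h)\quad\text{if }u+v<0 .$$

This is the polymer counterpart of the functional of Derrida, Lebowitz and Speer [DLS]. The idea of deriving such a functional from two walks is taken from [BZ]. By contraction, $L_N/N$ also satisfies a large deviation principle. For $u+v\ge0$ its rate function is
$$J(x)+\Phi+\max_{-u\le c\le v,\ c<\alpha}\{(\alpha+c)x-\log\Gamma(\alpha-c)\}.\tag{1.2}$$

### 1.3. Approximation by the half-space stationary measure

Take independent variables $\tilde X_i\simeq\mathrm{Gamma}(\alpha-w)$, $\tilde Y_i\simeq\mathrm{Gamma}(\alpha+w)$ and $\zeta\simeq\mathrm{Beta}_{II}(u-w,\alpha+w)$, with $\zeta=0$ if $u=w$. The half-space stationary measure of [BC] with drift parameter $w$ is the law of
$$H_k=-\log(\tilde X_1\cdots\tilde X_k)+\log\Big(1+\zeta\sum_{j=0}^{k-1}\prod_{i=1}^j\frac{\tilde X_i}{\tilde Y_i}\Big).\tag{1.3}$$
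By [BW, Theorem 1.2], $(L_1,\dots,L_k)\Rightarrow(H_1,\dots,H_k)$ for fixed $k$. Let $d_N(k)$ be the total variation distance between these two vectors. It vanishes when $u+v=0$. Our third result gives the optimal range of $k$ in all other cases.

**Theorem 1.4.** *Fix $u,v>-\alpha$ with $u+v\ne0$, and let $1\le k_N\le N$.*

*(i) If $v<\min\{0,u\}$, then $d_N(N)\to0$.*

*(ii) If $u<\min\{0,v\}$, then $d_N(k_N)\to0$ if and only if $N-k_N\to\infty$.*

*(iii) If $u,v\ge0$ or $u=v<0$, then $d_N(k_N)\to0$ if and only if $k_N/N\to0$.*

### 1.4. Overview of the paper

Section 2 gives two representations of the stationary measure, one for a negative and one for a positive boundary parameter. Sections 3, 4 and 5 prove Theorems 1.1, 1.3 and 1.4. The appendix collects classical facts and two elementary lemmas.

## 2. Representations of the stationary measure

For $|c|<\alpha$, let $\mathsf P_c$ be the law of independent variables $X_i\simeq\mathrm{Gamma}(\alpha+c)$ and $Y_i\simeq\mathrm{Gamma}(\alpha-c)$, with expectation $\mathsf E_c$. For any sequence $(X_i,Y_i)$ define $L_k,S_k,A_k$ as above, and put
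$$L'_k=-\log(Y_1\cdots Y_k),\qquad z_i=X_i/Y_i,\qquad G_i=X_i+Y_i.$$
Thus $S=L'-L$. Tildes denote the same quantities for a sequence $(\tilde X_i,\tilde Y_i)$.

Under $\mathsf P_c$ and under (1.1), the $G_i$ are i.i.d. $\mathrm{Gamma}(2\alpha)$ and independent of the $z_i$. Under (1.1), the density of $(z_i)$ with respect to $\prod dz_i/z_i$ is proportional to
$$A_n^{-u-v}\prod_{i=1}^n z_i^{\alpha+v}(1+z_i)^{-2\alpha}.\tag{2.1}$$

The *reflection* $(X_i,Y_i)\mapsto(Y_{n+1-i},X_{n+1-i})$ interchanges $u$ and $v$ in (1.1). It sends $(L_k,L'_k)$ to $(L'_n-L'_{n-k},\,L_n-L_{n-k})$.

We also use the following elementary bound. The probability measures with densities proportional to $\phi,\phi'\ge0$ are at total variation distance at most
$$\|\phi-\phi'\|_1/\|\phi\|_1.\tag{2.2}$$

### 2.1. A change of variables

Given $\zeta>0$ and $(\tilde X_j,\tilde Y_j)$, put $R_0=1$, $R_k=1+\zeta\tilde A_{k-1}$ for $k\ge1$, and
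$$X_j=\tilde X_j\frac{R_{j-1}}{R_j},\qquad Y_j=\tilde Y_j\frac{R_{j+1}}{R_j}.\tag{2.3}$$
Since $R_{j+1}-R_j=\tilde z_j(R_j-R_{j-1})$, we have $G_j=\tilde G_j$. Moreover,
$$L_k=\tilde L_k+\log R_k,\qquad L'_k=\tilde L'_k-\log(R_{k+1}/R_1).\tag{2.4}$$
The next lemma is a pointwise form of [BW, Lemma B.1], for which we give a short proof.

**Lemma 2.1.** *Fix $m\ge1$, and put $z_*=R_m/(\zeta e^{\tilde S_m})$ and $A_*=A_m+e^{S_m}z_*$. The map $(\zeta,\tilde z_1,\dots,\tilde z_m)\mapsto(z_1,\dots,z_m,z_*)$ is a bijection of $(0,\infty)^{m+1}$ that preserves multiplicative Haar measure. Furthermore,*
$$A_*=1+\frac1\zeta,\qquad \frac{A_m}{A_*}=1-\frac1{R_{m+1}},\qquad \frac{z_*}{1+z_*}=\frac{R_m}{R_{m+1}},\tag{2.5}$$
*and for all real $c,u$,*
$$A_*^{-u-c}\frac{z_*^{\alpha+c}}{(1+z_*)^{\alpha-c}}\prod_{j=1}^m\frac{z_j^{\alpha+c}}{(1+z_j)^{2\alpha}}=\frac{\zeta^{u-c}}{(1+\zeta)^{\alpha+u}}\prod_{j=1}^m\frac{\tilde z_j^{\alpha-c}}{(1+\tilde z_j)^{2\alpha}}.\tag{2.6}$$

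*Proof.* For $0\le k\le m$ put $\Delta_k=R_{k+1}-R_k=\zeta e^{\tilde S_k}$ and $q_k=1/R_k-1/R_{k+1}$. Put $q_{m+1}=1/R_{m+1}$. The vectors $(\zeta,\tilde z)$, $(R_k)$ and $(q_k)$ determine one another, and $(q_k)$ ranges over the open simplex. By (2.3), $z_j=q_j/q_{j-1}$ and $z_*=q_{m+1}/q_m$. This gives the bijection. It also gives (2.5), since $e^{S_k}=q_k/q_0$ and $q_0=\zeta/R_1$.

As $q_0\cdots q_{m+1}=\Delta_0\cdots\Delta_m\,(R_1\cdots R_{m+1})^{-2}$, we have
$$\frac{dz_*}{z_*}\prod_j\frac{dz_j}{z_j}=\frac{dq_0\cdots dq_m}{q_0\cdots q_{m+1}}=\frac{dR_1\cdots dR_{m+1}}{\Delta_0\cdots\Delta_m}=\frac{d\zeta}\zeta\prod_j\frac{d\tilde z_j}{\tilde z_j}.$$
Finally, (2.6) follows by substituting $A_*=R_1/\zeta$ and
$$z_*\prod_jz_j=\frac{R_1}{\zeta R_{m+1}},\qquad \prod_j(1+z_j)=\frac{R_1}{R_{m+1}}\prod_j(1+\tilde z_j),\qquad 1+z_*=\frac{R_{m+1}}{\zeta e^{\tilde S_m}}.\qquad\square$$

### 2.2. A negative boundary parameter

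Write $\zeta=e^{-\ell}$ and define
$$\pi(d\ell)=e^{-(u-v)\ell}(1+e^{-\ell})^{-\alpha-u}\,d\ell,\qquad W=\big(1+e^{\ell}/\tilde A_n\big)^{u+v}.$$
The measure $\pi$ on $\mathbb R$ may be infinite.

**Proposition 2.2.** *Let $v<0$, and give $(\ell,\tilde X,\tilde Y)$ the law proportional to $W\cdot(\pi\otimes\mathsf P_{-v})$. Then the vector $(X_1,\dots,X_N,Y_1,\dots,Y_n)$ defined by (2.3) has the stationary law of Section 1.1. Moreover,*
$$\mathsf E_v[A_n^{-u-v}]=\frac{\Gamma(\alpha-v)}{\Gamma(\alpha+v)\Gamma(-2v)}\int\mathsf E_{-v}[W]\,d\pi .\tag{2.7}$$

*Proof.* Start from the stationary law and add an independent $\gamma\simeq\mathrm{Gamma}(-2v)$. Then $z_*=X_N/\gamma\simeq\mathrm{Beta}_{II}(\alpha+v,-2v)$ and $\tilde X_N=X_N+\gamma\simeq\mathrm{Gamma}(\alpha-v)$ are independent.

By (2.1), the density of $(z_1,\dots,z_n,z_*)$ is proportional to the left side of (2.6), with $m=n$ and $c=v$, multiplied by $(A_*/A_n)^{u+v}$. By (2.5), this last factor equals $W$. Apply Lemma 2.1, and set $\tilde X_j=G_j\tilde z_j/(1+\tilde z_j)$ and $\tilde Y_j=G_j/(1+\tilde z_j)$ for $j\le n$. This gives the stated law, together with (2.3) for $j\le n$. Also $X_N=\tilde X_Nz_*/(1+z_*)=\tilde X_NR_{N-1}/R_N$. Comparing total masses gives (2.7). $\square$

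The weight $W$ acts essentially as a cutoff on $\ell$. This remains true uniformly near the coexistence line and as $v\to0$, provided $\sqrt N\,v\to-\infty$.

**Proposition 2.3.** *Let $(u,v)$ stay in a compact subset of $(-\alpha,\infty)^2$, with $v\le u$ and $\sqrt N\,v\to-\infty$. Put $\mu=\psi(\alpha-v)-\psi(\alpha+v)$. Then*
$$\int\mathsf E_{-v}\big|W-\mathbf 1_{\ell\le n\mu}\big|\,d\pi=o\big(\pi((-\infty,n\mu])\big).\tag{2.8}$$
*Consequently, up to $o(1)$ in total variation, the stationary law is given by (2.3) with $(\tilde X,\tilde Y)$ of law $\mathsf P_{-v}$ and an independent $\ell$ of law $\pi(\,\cdot\mid\ell\le n\mu)$.*

*Proof.* Constants $C$ depend only on $\alpha$ and the compact set. Put $\delta=u-v\ge0$ and $\lambda=\min\{1/\delta,n\mu\}$. Since $\mu\asymp|v|$, we have $\sqrt n\,\mu\to\infty$ and $\lambda\ge1/C$.

For $\ell\le0$ the density of $\pi$ is at most $e^{(\alpha+v)\ell}$. For $\ell\ge0$ it lies between $e^{-\delta\ell}/C$ and $e^{-\delta\ell}$. Hence $\pi((-\infty,n\mu])\ge\lambda/C$, and it suffices to bound the left side of (2.8) by $o(\lambda)$.

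Let $T=\log\tilde A_n\ge0$. The walk $\tilde S$ has drift $\mu$, and $0\le T-\max_{k\le n}\tilde S_k\le\log N$. By Doob's inequality,
$$\mathsf E_{-v}|T-n\mu|\le C\sqrt n=o(n\mu).\tag{2.9}$$

For $\ell\le T$ we have $|W-1|\le Ce^{\ell-T}$. For $\ell>T$ we have $W\le Ce^{(u+v)(\ell-T)}$. Split the first range at $T/2$, and use $\delta-(u+v)=2|v|$ in the second. This gives
$$\int|W-\mathbf 1_{\ell\le T}|\,d\pi\le C\big(e^{-T/2}+|v|^{-1}e^{-\delta T/2}\big).$$
The first term has expectation $o(1)$ by (2.9). For the second, $\tilde S$ stochastically dominates the walk under $\mathsf P_0$. Lemma A.2 therefore gives $\mathsf E_{-v}e^{-\delta T/2}\le\min\{1,C/(\delta\sqrt n)\}$. So the second term has expectation at most
$$C\min\Big\{\frac1{|v|},\ \frac1{\delta|v|\sqrt n}\Big\}=o(\lambda).$$

It remains to bound
$$\int|\mathbf 1_{\ell\le T}-\mathbf 1_{\ell\le n\mu}|\,d\pi\le\min\big\{|T-n\mu|,\ \delta^{-1}e^{-\delta\min\{T,n\mu\}}\big\}.$$
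Along subsequences with $\delta n\mu$ bounded, we have $\lambda\asymp n\mu$, and the first bound has expectation $o(\lambda)$ by (2.9). Along subsequences with $\delta n\mu\to\infty$, the second bound has expectation $o(1/\delta)=o(\lambda)$, because $T/(n\mu)\to1$ in probability. This proves (2.8). The last assertion follows from Proposition 2.2 and (2.2). $\square$

### 2.3. A positive boundary parameter

Assume $u>0$ and $u+v>0$. We add a random starting point $s_0$ to the walk $S$, and put $s_k=s_0+S_k$, under two laws.

- Under $\mathsf Q$, the pairs $(X_i,Y_i)$ have law (1.1). We set $s_0=\log(\gamma'/A_n)$, where $\gamma'\simeq\mathrm{Gamma}(u+v)$ is independent of them.
- Under $\mathsf H$, the pairs are given by (2.3), where $(\tilde X,\tilde Y)$ has law $\mathsf P_0$ and $\zeta\simeq\mathrm{Beta}_{II}(u,\alpha)$. We set $s_0=\log(\gamma/(1+1/\zeta))$, where $\gamma\simeq\mathrm{Gamma}(u)$. These variables are all independent.

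Under $\mathsf H$, the process $L$ is (1.3) with $w=0$. Let $f(x)\propto\cosh(x/2)^{-2\alpha}$ be the density of $S_1$ under $\mathsf P_0$, and define
$$g^v_j(t)=\mathsf E_0\Big[e^{v(t+S_j)}\prod_{k=1}^j\exp(-e^{t+S_k})\Big],\qquad \chi(t)=\int_0^\infty\Big(\frac z{1+z}\Big)^\alpha\exp(-ze^t)\,\frac{dz}z .$$
Splitting the integral at $z=1$ shows that $\chi(t)=-t+O(1)$ as $t\to-\infty$. If $v\ge0$ or $j=0$, then $g^v_j$ is finite and positive. It is also log-concave, by Prékopa's theorem.

**Proposition 2.4.** *Let $1\le m\le n$. Under both laws, $G_1,\dots,G_m$ are i.i.d. $\mathrm{Gamma}(2\alpha)$ and independent of $(s_0,\dots,s_m)$. The latter vector has density proportional to*
$$e^{us_0}\prod_{k=0}^m\exp(-e^{s_k})\prod_{k=1}^mf(s_k-s_{k-1})\times\begin{cases}g^v_{n-m}(s_m)&\text{under }\mathsf Q,\\ \chi(s_m)&\text{under }\mathsf H.\end{cases}$$
*In particular, the density of $s_m$ is proportional to $\exp(-e^t)\,g^u_m(t)$ times $g^v_{n-m}(t)$ or $\chi(t)$, respectively.*

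*Proof.* Under $\mathsf Q$, adding $s_0$ replaces $A_n^{-u-v}$ in (2.1) by a multiple of $\exp((u+v)s_0-e^{s_0}A_n)$. Now use $(u+v)s_0+vS_n=us_0+vs_n$ and $e^{s_0}A_n=\sum_{k\le n}e^{s_k}$, and integrate out $s_{m+1},\dots,s_n$.

Under $\mathsf H$, the density of $(z_1,\dots,z_m,z_*)$ is proportional to the left side of (2.6) with $c=0$, and $s_0=\log(\gamma/A_*)$. Adding $s_0$ replaces $A_*^{-u}$ by a multiple of $\exp(us_0-\sum_{k\le m}e^{s_k}-e^{s_m}z_*)$. Integrating out $z_*$ produces $\chi(s_m)$. The last assertion uses the symmetry of $f$. $\square$

## 3. Proof of Theorem 1.1

The last increment $-\log X_N$ is tight, so we may restrict attention to $k\le n$.

### 3.1. Proof of Theorem 1.1(i)

Put $\Sigma_k=L_k+L'_k+2k\psi(\alpha)$, so that $L_k+k\psi(\alpha)=(\Sigma_k-S_k)/2$. It suffices to prove
$$\frac1{\kappa\sqrt n}\big(\Sigma_{\lfloor nt\rfloor},-S_{\lfloor nt\rfloor}\big)\Rightarrow(B_t,\eta^{a,b}_t).\tag{3.1}$$
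Under $\mathsf P_0$, the left side converges to a pair of independent standard Brownian motions.

Suppose first that $a,b$ are finite. We have $\log A_n=\max_kS_k+O(\log N)$. So under $\mathsf P_0$ the weight $e^{vS_n}A_n^{-u-v}$ converges, jointly with the path, to $\exp((a+b)\min\beta-b\beta_1)$. The weight is at most $C\exp(C\max_k|S_k|/\sqrt n)$, which is bounded in $L^2(\mathsf P_0)$ by Doob's inequality. Uniform integrability gives (3.1).

By reflection, it remains to treat $a=\infty$. Then $u>0$ and $u+v>0$ for large $N$, so Section 2.3 applies.

*Step 1: the limit under $\mathsf H$.* The logarithm of a $\mathrm{Gamma}(u)$ variable is $O_P(1/u)=o_P(\sqrt n)$. Hence $\log\zeta$ and $s_0$ are $o_P(\sqrt n)$, and $\log R_k=\max_{j\le k}\tilde S_j+o_P(\sqrt n)$ uniformly in $k\le N$. By (2.4), uniformly in $k\le n$,
$$\Sigma_k=\tilde\Sigma_k+o_P(\sqrt n),\qquad -s_k=2\max_{j\le k}\tilde S_j-\tilde S_k+o_P(\sqrt n).\tag{3.2}$$
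By Pitman's theorem, $(\Sigma_{\lfloor nt\rfloor},-s_{\lfloor nt\rfloor})/(\kappa\sqrt n)\Rightarrow(B_t,\varrho_t)$ under $\mathsf H$. Here $\varrho$ is a three-dimensional Bessel process started at $0$, independent of $B$.

*Step 2: a local limit.* Let $m/n\to r\in(0,1]$ and put $\xi_n=-s_m/(\kappa\sqrt n)$. Under $\mathsf H$, this variable converges to $\varrho_r$, whose density is proportional to $x^2e^{-x^2/2r}$. At $t=-\kappa\sqrt n\,x$ we have $\exp(-e^t)\chi(t)/(\kappa\sqrt n)\to x$, locally uniformly in $x>0$. By Proposition 2.4, there are therefore constants $C_n$ such that
$$C_n\,g^u_m(-\kappa\sqrt n\,x)\to xe^{-x^2/2r}\tag{3.3}$$
in the sense of vague convergence of densities on $(0,\infty)$. These functions are log-concave, so by Lemma A.1(a) the convergence is locally uniform. In particular, the $\mathsf H$-density of $\xi_n$ converges locally uniformly on $(0,\infty)$.

*Step 3: change of measure.* If $b<\infty$, take $r=1$ and $m=n$, and put $\phi(x)=e^{-bx}$. If $b=\infty$, take $r\in(0,1)$ and $m=\lfloor rn\rfloor$, and put $\phi(x)=xe^{-x^2/2(1-r)}$.

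In both cases a multiple of $g^v_{n-m}(-\kappa\sqrt n\,x)$ converges locally uniformly to $\phi(x)$ on $(0,\infty)$. In the first case this holds because $g^v_0(t)=e^{vt}$. In the second it is (3.3) with $v$ in place of $u$.

Thus the $\mathsf Q$-density of $\xi_n$ is log-concave, and a multiple of it converges locally uniformly to $xe^{-x^2/2r}\phi(x)$. This limit vanishes at $0$ and at $\infty$. By Lemma A.1(b) no mass escapes, so the normalized densities converge as well.

By Proposition 2.4, the Radon–Nikodym derivative $d\mathsf Q/d\mathsf H$ on $(s_0,\dots,s_m,G_1,\dots,G_m)$ is a function $D_n(\xi_n)$. We have shown that
$$D_n(x)\to D(x)=\mathrm{const}\cdot\phi(x)/x\quad\text{locally uniformly on }(0,\infty),\qquad \mathbb E\,D(\varrho_r)=1.\tag{3.4}$$
Under $\mathsf H$, the variables $D_n(\xi_n)$ are nonnegative, have mean one, and converge in law to a variable of mean one. Hence they are uniformly integrable. It follows that under $\mathsf Q$, on $[0,r]$,
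$$\frac1{\kappa\sqrt n}\big(\Sigma_{\lfloor nt\rfloor},-s_{\lfloor nt\rfloor}\big)\Rightarrow(B,\varrho)\ \text{ reweighted by }D(\varrho_r).\tag{3.5}$$
By the Bessel densities recalled in the appendix, the limit is $(B,\eta^{\infty,b})$ restricted to $[0,r]$. It starts at $0$, so we may replace $s$ by $S$.

This proves (3.1) when $b<\infty$. When $b=\infty$, it proves convergence on $[0,r]$ for every $r<1$. Reflection then controls the modulus of continuity on $[1/2,1]$, and (3.1) follows. $\square$

### 3.2. Proof of Theorem 1.1(ii)

We may argue along subsequences on which $(u,v)$ converges and the order of $u$ and $v$ is fixed.

Suppose first that $v\le u$. Then $w=v$ and $\mu=\rho_+-\rho_-$, and we may use the approximating law of Proposition 2.3. The walks $\tilde L$ and $\tilde L'$ are independent, with drifts $\rho_-,\rho_+$ and step variances $\sigma_-^2,\sigma_+^2$. By Donsker's theorem for triangular arrays, they can be coupled with $\Lambda^-$ and $\Lambda^+$ with uniform error $o_P(\sqrt N)$.

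We can also couple $\ell$ with $\mathcal E_N$ so that $\ell-\mathcal E_N=o_P(\sqrt N)$. If $\delta=u-v$ is bounded away from zero, both variables are tight. If $\delta\to0$, the measures $\mathbf 1_{\ell\le n\mu}\,\pi(d\ell)$ and $\mathbf 1_{[0,N\mu]}e^{-\delta\ell}d\ell$ differ by $O(1)$ in norm, while their masses tend to infinity. In that case (2.2) applies.

Next we claim that $\max_{j\le k\le N}(\tilde S_j-\tilde S_k)=o_P(\sqrt N)$. For $k-j\le\varepsilon N$, the difference is bounded by the modulus of continuity of the centered walk. For $k-j>\varepsilon N$, it is at most $O_P(\sqrt N)-\varepsilon N\mu$, which is negative with high probability. Letting $\varepsilon\to0$ proves the claim. Therefore, uniformly in $1\le k\le N$,
$$\log R_k=\Big(\max_{j<k}\tilde S_j-\ell\Big)^++O(\log N)=(\tilde S_k-\mathcal E_N)^++o_P(\sqrt N).$$
Since $\log R_1=O_P(1)$, formula (2.4) gives, with uniform error $o_P(\sqrt N)$,
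$$L_{\lfloor nt\rfloor}\approx\max\{\Lambda^-_t,\ \Lambda^+_t-\mathcal E_N\},\qquad L'_{\lfloor nt\rfloor}\approx\min\{\Lambda^+_t,\ \Lambda^-_t+\mathcal E_N\}.\tag{3.6}$$
The first relation is the assertion for $v\le u$.

If $u<v$, apply the second relation to the reflected model, and write $\hat\Lambda^\pm$ for its Brownian motions with drift. The density of $\mathcal E_N$ is nonincreasing on $[0,N\mu]$, and $N\mu\gg\sqrt N$. Hence $\mathcal E_N\le\hat\Lambda^+_1-\hat\Lambda^-_1$ with probability tending to one. By reflection,
$$L_{\lfloor nt\rfloor}\approx\hat\Lambda^-_1+\mathcal E_N-\min\{\hat\Lambda^+_{1-t},\ \hat\Lambda^-_{1-t}+\mathcal E_N\}.$$
With $\Lambda^\pm_t=\hat\Lambda^\pm_1-\hat\Lambda^\pm_{1-t}$, the right side equals $\max\{\Lambda^-_t,\Lambda^+_t-\Xi_N\}$. $\square$

## 4. Proof of Theorem 1.3

Write $K=e^{vS_n}A_n^{-u-v}$ and $K_F=\prod_{i\le n}(x_i/y_i)^{F(i/N)}$.

**Lemma 4.1.** *If $u+v\ge0$, then $K\le K_F$ for all $F\in\mathcal F$. If $u+v<0$, then $K\le N^{|u+v|}\sum_{k=1}^NK_{F_{k/N}}$. In both cases $N^{-1}\log\mathcal Z_N\to\Phi$, and $h_N$ is exponentially tight in $\mathcal X$.*

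*Proof.* Put $c_i=F(i/N)$ for $1\le i\le n$, and $c_0=-u$, $c_N=v$. Summation by parts gives
$$\log K_F=vS_n-\sum_{k=0}^n(c_{k+1}-c_k)S_k .$$
For $F\in\mathcal F$, the increments $c_{k+1}-c_k$ are nonnegative and sum to $u+v$. As $S_k\le\log A_n$, the first inequality follows. For $F=F_{k/N}$ we get $\log K_F=vS_n-(u+v)S_{k-1}$. The second inequality then follows from $A_n\le N\max_je^{S_j}$.

Let $c=v$ if $w=v$, let $c=-u$ if $w=u<v$, and let $c=0$ otherwise. Then $|c|=|w|$. By the law of large numbers, $\log(Ke^{-cS_n})=o_P(N)$ under $\mathsf P_c$. Hence $\mathcal Z_N\ge e^{N\Phi-o(N)}$.

If $u+v\ge0$, the constant $c$ belongs to $\mathcal F$, which gives the matching upper bound. If $u+v<0$, then $|w|=\max\{|u|,|v|\}$. The upper bound now follows from the second inequality, because $\Gamma(\alpha+x)\Gamma(\alpha-x)$ increases with $|x|$.

These bounds dominate (1.1) by $e^{o(N)}$ times a sum of at most $N$ product gamma laws, with shape parameters in a fixed finite set. By Chernoff's bound,
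$$\lim_{M\to\infty}\limsup_{N\to\infty}\frac1N\log\mathbb P\Big(\sum_{i\le N}|\log X_i|>MN\Big)=-\infty .$$
The set $\{\nu([0,\cdot]):\|\nu\|\le M\}$ is compact in $\mathcal X$ by Helly's theorem. $\square$

By [DZ, Theorem 4.1.11 and Lemma 1.2.18], an exponentially tight sequence satisfies the large deviation principle with good rate function $I$ as soon as, for every $h$,
$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}\frac1N\log\mathbb P(\|h_N-h\|<\varepsilon)\le-I(h)\le\lim_{\varepsilon\to0}\liminf_{N\to\infty}\frac1N\log\mathbb P(\|h_N-h\|<\varepsilon).\tag{4.1}$$

### 4.1. The upper bound

If $h$ is not of the form $\nu([0,\cdot])$, it lies outside all the compact sets above, and the left side of (4.1) is $-\infty$. So let $h=\nu([0,\cdot])$, and set $I_F(h)=\infty$ if $\nu_s$ is not nonnegative.

For $\varphi\in C^1[0,1]$, the functional $\int\varphi\,d\nu=\varphi(1)h(1)-\int\varphi'h\,dt$ is continuous on $\mathcal X$. At $h_N$ it equals $-N^{-1}\sum_i\varphi(i/N)\log X_i$. Call $\varphi$ *admissible for $F$* if $\varphi<\alpha+F$, and put
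$$\Psi_F(\varphi)=\int_0^1\log[\Gamma(\alpha+F-\varphi)\Gamma(\alpha-F)]\,dt-\Phi .$$

**Lemma 4.2.** *Let $F\in\mathcal F$ be continuous, or let $u+v<0$ and $F=F_\tau$. Then the supremum of $\int\varphi\,d\nu-\Psi_F(\varphi)$ over admissible $\varphi$ is at least $I_F(h)$.*

*Proof.* For Borel $\theta$ with values in a compact subset of $(0,\infty)$, put
$$V(\theta)=\int(\alpha+F-\theta)\,d\nu-\int_0^1\log[\Gamma(\theta)\Gamma(\alpha-F)]\,dt+\Phi.$$
Optimize pointwise, taking $\theta$ small on a null set carrying $\nu_s^+$ and large on one carrying $\nu_s^-$. This shows that $\sup V=I_F(h)$. By Lusin's theorem, functions $\theta\in C^1$ give the same supremum.

Since $F$ is bounded and lower semicontinuous, there are uniformly bounded $C^1$ functions $F^{(j)}\le F$ converging to $F$ pointwise. The functions $\varphi_j=\alpha+F^{(j)}-\theta$ are admissible. By dominated convergence, $\int\varphi_j\,d\nu-\Psi_F(\varphi_j)\to V(\theta)$. $\square$

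Let $u+v\ge0$, let $F\in\mathcal F$ be continuous, and let $\varphi$ be admissible. Bounding $K$ by $K_F$ and evaluating the gamma integrals gives
$$\limsup_{N\to\infty}\frac1N\log\mathbb E\prod_{i\le N}X_i^{-\varphi(i/N)}\le\Psi_F(\varphi).\tag{4.2}$$
The factor $i=N$ is finite because $\varphi(1)<\alpha+v$. By Chebyshev's inequality and Lemma 4.2, the left side of (4.1) is at most $-I_F(h)$. Every $F\in\mathcal F$ is a pointwise limit of continuous elements of $\mathcal F$ with the same endpoint values. The upper bound follows by dominated convergence.

Now let $u+v<0$ and $M<I(h)$. For each $\tau$, Lemma 4.2 provides an admissible $\varphi$ with $\int\varphi\,d\nu-\Psi_{F_\tau}(\varphi)>M$. For $\tau'$ near $\tau$, the same $\varphi$ is admissible for $F_{\tau'}$ and satisfies the same strict inequality.

Apply the computation (4.2) to the terms $K_{F_{k/N}}$ of Lemma 4.1 with $k/N$ near $\tau$. Uniformly in such $k$, each gives mass at most $e^{-NM+o(N)}$ to a small ball around $h$. Covering $[0,1]$ by finitely many such neighborhoods proves the upper bound.

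### 4.2. The lower bound

First let $h$ be continuous and piecewise linear on the grid $\{j/m\}$, with $h(0)=0$. Let $F$ take a constant value $c_j<\alpha$ on the $j$-th cell, and put $c_0=-u$, $c_{m+1}=v$. Define $\theta$, $\hat h$ and $y$ by
$$\psi(\theta)=-\dot h,\qquad \hat h(t)=-\int_0^t\psi(\alpha-F)\,ds,\qquad y=\hat h-h.$$

Consider the law under which $X_i\simeq\mathrm{Gamma}(\theta(i/N))$ and $Y_i\simeq\mathrm{Gamma}(\alpha-F(i/N))$, $i\le n$, are independent. Under this law, $(L,L')/N\to(h,\hat h)$ uniformly, in probability. Moreover, $N^{-1}$ times the logarithm of the density of (1.1) with respect to this law converges in probability to
$$-\Phi+\int_0^1\big[\log\Gamma(\theta)-(\alpha-\theta)\dot h+\log\Gamma(\alpha-F)-F\dot{\hat h}\big]\,dt+v\,y(1)-(u+v)\max y .$$
Since $J(\dot h)=-\theta\dot h-\log\Gamma(\theta)$, summation by parts shows that this equals $-I_F(h)-\mathcal R$, where
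$$\mathcal R=(u+v)\max y-\sum_{j=0}^m(c_{j+1}-c_j)\,y(j/m).$$
Hence the right side of (4.1) is at least $-I_F(h)-\mathcal R$.

If $u+v<0$, take $F=F_\tau$ with $\tau$ a grid point. Then $\mathcal R=(u+v)(\max y-y(\tau))\le0$.

If $u+v\ge0$, let $F$ maximize $I_F(h)$ among the step functions in $\mathcal F$ on this grid. A maximizer exists because $\log\Gamma(\alpha-c)\to\infty$ as $c\uparrow\alpha$. Use the coordinates $p_j=c_{j+1}-c_j\ge0$, which sum to $u+v$, so that $c_j=v-\sum_{i\ge j}p_i$. We have
$$\frac{\partial I_F}{\partial c_j}=y\Big(\frac{j-1}m\Big)-y\Big(\frac jm\Big),\qquad\text{hence}\qquad\frac{\partial I_F}{\partial p_j}=y\Big(\frac jm\Big).$$
At the maximum, $p_j>0$ is possible only where $y(j/m)=\max y$. Thus $\mathcal R=0$.

For general $h\in\mathcal B$, use the cells $[0,1/m]$ and $((j-1)/m,j/m]$, $j\ge2$. Let $h^m$ start at $0$ and have slope $m\,\nu(\text{cell})$ on each cell. Then $h^m\to h$ in $\mathcal X$. Since $J$ is convex and decreasing and $\nu_s\ge0$, we have $\int J(\dot h^m)\le\int J(\dot h)$.

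If $u+v\ge0$, it follows that $I_F(h^m)\le I_F(h)\le I(h)$ for every $F\in\mathcal F$ that is constant on the cells.

If $u+v<0$, fix $\tau$ and choose grid points $\tau_m\to\tau$, with $\tau_m<\tau$ if $\tau>0$ and $\tau_m=0$ otherwise. Then $h^m(\tau_m)\to\nu([0,\tau))$, so $\limsup_mI_{F_{\tau_m}}(h^m)\le I_{F_\tau}(h)$.

In both cases the lower bound in (4.1) follows, and Theorem 1.3 is proved. For $u+v\ge0$, the case $m=1$ shows that a linear profile minimizes $I$ given $h(1)$, and that a constant $F$ is optimal for it. This gives (1.2). $\square$

## 5. Proof of Theorem 1.4

### 5.1. The high density region

For $v<\min\{0,u\}$ the measure $\pi$ is finite. After normalization, it is the law of $-\log\zeta$ with $\zeta\simeq\mathrm{Beta}_{II}(u-v,\alpha+v)$. The conditioning on $\ell\le n\mu$ in Proposition 2.3 is therefore negligible. Comparing (2.4) with (1.3) gives $d_N(N)\to0$. $\square$

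### 5.2. The low density region and the coexistence line

Let $u<0$ and $u\le v$. Then $H$ has the law of $L$ under $\mathsf P_{-u}$. With respect to $\mathsf P_{-u}$, the law (1.1) has density
$$\frac1{M_n}\Big(\sum_{j=0}^ne^{S_j-S_n}\Big)^{-u-v},\qquad M_n=\mathsf E_u[A_n^{-u-v}].$$
Delete the terms with $j<k$ from the sum. The resulting weight is independent of the first $k$ pairs and has mean $M_{n-k}$. The change in the weight has constant sign, so (2.2) gives
$$d_N(k)\le|M_n-M_{n-k}|/M_n .$$
Apply (2.7) and (2.8) with $u$ and $v$ interchanged. They show that $M_n\to M_\infty\in(0,\infty)$ if $u<v$, and that $M_n\sim Cn$ if $u=v$. This proves sufficiency in both cases.

If $u=v$ and $r\in(0,1)$, then $L_{\lfloor rN\rfloor}/N$ has a nondegenerate limit by Corollary 1.2(iv), whereas $H_{\lfloor rN\rfloor}/N\to r\rho_-$. So $k_N=o(N)$ is necessary.

If $u<v$, fix $j\ge1$. By reflection, $X_{N-j}$ has the law of $Y_j$ under $M_n^{-1}A_n^{-u-v}\,\mathsf P_u$. By monotone convergence, its density with respect to $\mathrm{Gamma}(\alpha-u)$ converges in $L^1$ to $\mathsf E_u[A_\infty^{-u-v}\mid Y_j]/M_\infty$. This function is strictly monotone, because $u+v\ne0$. Hence $\liminf_Nd_N(N-j)>0$, and $N-k_N\to\infty$ is necessary. $\square$

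### 5.3. The maximal current region

Let $k=k_N=o(N)$, and suppose first that $u>0$ and $v\ge0$. We use Step 3 of Section 3.1, with $r=1/2$ if $v>0$ and $r=1$ if $v=0$. Put
$$\xi'_n=\frac1{\kappa\sqrt n}\Big(2\max_{k\le j\le m}(\tilde S_j-\tilde S_k)-(\tilde S_m-\tilde S_k)\Big).$$
Under $\mathsf H$, this variable is independent of $L_1,\dots,L_k$, and $\xi_n-\xi_n'\to0$ in probability by (3.2). By (3.4) and uniform integrability, for every $M>0$,
$$\big\|D_n(\xi_n)-\min\{D(\xi'_n),M\}\big\|_{L^1(\mathsf H)}\to\mathbb E\,(D(\varrho_r)-M)^+ .$$
Reweighting by a function of $\xi'_n$ does not change the law of $L_1,\dots,L_k$. So (2.2), followed by $M\to\infty$, gives $d_N(k)\to0$.

Next suppose $u=0<v$. By reflection, it suffices to show that under $\mathsf Q$ with parameters $(v,0)$, the last $k$ pairs are close to $\mathsf P_0$ in total variation. By Proposition 2.4, given $s_{n-k}=t$, their density with respect to $\mathsf P_0$ is proportional to $\prod_{j\le k}\exp(-e^{t+S_j})\le1$. By (2.2), the distance is at most $\mathbb E[1-g^0_k(s_{n-k})]$. This tends to zero, because $-s_{n-k}/(\kappa\sqrt n)\Rightarrow\mathfrak m_1>0$ by (3.5), while $\max_{j\le k}|S_j|=o_P(\sqrt n)$ under $\mathsf P_0$.

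For necessity, fix $r\in(0,1)$. We show that the diffusive limits of $L_{\lfloor rN\rfloor}$ and $H_{\lfloor rN\rfloor}$ have different means. This implies $\liminf_Nd_N(\lfloor rN\rfloor)>0$.

If $u>0$, the limits are $\frac\kappa2(B_r+\eta_r)$ and $\frac\kappa2(B_r+\varrho_r)$, the latter by Step 1 of Section 3.1. The density of $\eta_r$ with respect to the law of $\varrho_r$ is proportional to $e^{-x^2/2(1-r)}$ if $v>0$. By (A.1), it is proportional to $\mathbb P(|B_{1-r}|<x)/x$ if $v=0$. Both functions are strictly decreasing, so $\mathbb E\eta_r<\mathbb E\varrho_r$.

If $u=0$, the limit for $H$ is centered. On the other hand, by (A.1),
$$\mathbb E\eta_r=\mathbb E[\mathfrak m_{1-r}-\mathfrak m_1]=\sqrt{\pi/2}\,\big(\mathbb E[\varrho_{1-r}/\varrho_1]-1\big)<0.\qquad\square$$

## Appendix A. Auxiliary facts

Prékopa's theorem [Pr] states that marginals of log-concave functions are log-concave.

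Let $\varrho$ be the three-dimensional Bessel process started at $0$. We use the following facts from [Pi, Im, RY].

- The process $2\max_{s\le t}B_s-B_t$ has the law of $\varrho$ (Pitman's theorem).
- On $[0,1]$, the meander has density $\sqrt{\pi/2}/\varrho_1$ with respect to $\varrho$.
- On $[0,r]$ with $r<1$, the excursion has density $(1-r)^{-3/2}e^{-\varrho_r^2/2(1-r)}$ with respect to $\varrho$.

Since $\varrho$ is the Doob transform of killed Brownian motion by the function $x$,
$$\mathbb E[1/\varrho_1\mid\varrho_r=x]=\mathbb P(|B_{1-r}|<x)/x .\tag{A.1}$$

**Lemma A.1.** *Let $\varphi_n:\mathbb R\to(0,\infty)$ be log-concave, and let $\varphi:(0,\infty)\to(0,\infty)$ be continuous. Suppose $\varphi_n\,dx\to\varphi\,dx$ vaguely on $(0,\infty)$.*

*(a) Then $\varphi_n\to\varphi$ locally uniformly on $(0,\infty)$.*

*(b) If $\varphi$ tends to zero at $0$ and at $\infty$, then $\lim_{\varepsilon\to0}\limsup_n\int_{\mathbb R\setminus[\varepsilon,1/\varepsilon]}\varphi_n\,dx=0$.*

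*Proof.* (a) Fix $x,\varepsilon>0$. Choose $\delta$ such that $\log\varphi$ stays within $\varepsilon$ of $\log\varphi(x)$ on $[x-4\delta,x+2\delta]$. By the mean value theorem for integrals, for large $n$ each of the intervals $[x-4\delta,x-3\delta]$, $[x-2\delta,x-\delta]$ and $[x+\delta,x+2\delta]$ contains a point where $\log\varphi_n$ is within $2\varepsilon$ of $\log\varphi(x)$. Interpolate between the last two points and extrapolate from the first two. Concavity gives $|\log\varphi_n(x)-\log\varphi(x)|\le10\varepsilon$. Pointwise convergence of finite concave functions is locally uniform.

(b) Take $\varepsilon<1$ with $\varphi(\varepsilon)<\varphi(1)/e$. For large $n$, the slope of $\log\varphi_n$ on $(-\infty,\varepsilon]$ is at least $1$, so $\int_{-\infty}^\varepsilon\varphi_n\le\varphi_n(\varepsilon)$. Similarly, fix $x_0>1$ with $\varphi(x_0)<\varphi(1)/e$. For large $n$ and $x\ge x_0$, we have $\varphi_n(x)\le\varphi_n(x_0)e^{-(x-x_0)/x_0}$. $\square$

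**Lemma A.2.** *For $r\ge0$, $\ \mathsf P_0(\max_{k\le n}S_k\le r)\le C(1+r)/\sqrt n$.*

*Proof.* Let $\tau_1,\tau_2,\dots$ be the times between successive ascending ladder epochs. The steps are symmetric and continuous, so Sparre Andersen's theorem gives $\mathsf P_0(\tau_1>n)=\binom{2n}n4^{-n}$. Hence $\mathsf E_0\min\{\tau_1,n\}\le C\sqrt n$.

The number $\mathcal N$ of ladder steps needed to exceed $r$ is a stopping time, and $\mathsf E_0\mathcal N\le C(1+r)$ by the elementary renewal bound. On the event in question, $\sum_{i\le\mathcal N}\min\{\tau_i,n\}\ge n$. Apply Wald's identity and Markov's inequality. $\square$

## References

[B] G. Barraquand, Integral formulas for two-layer Schur and Whittaker processes, arXiv:2409.08927.

[BC] G. Barraquand, I. Corwin, Stationary measures for the log-gamma polymer and KPZ equation in half-space, arXiv:2203.11037.

[BCY] G. Barraquand, I. Corwin, Z. Yang, Stationary measures for integrable polymers on a strip, arXiv:2306.05983.

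[BLD] G. Barraquand, P. Le Doussal, Steady state of the KPZ equation on an interval and Liouville quantum mechanics, *Europhys. Lett.* 137 (2022).

[BNW] W. Bryc, J. Najnudel, Y. Wang, Limit fluctuations of stationary measure of totally asymmetric simple exclusion process with open boundaries on the coexistence line, preprint (2024).

[BW] W. Bryc, J. Wesołowski, Stationary measures for log-gamma polymer on a strip and in half-space, arXiv:2607.17030.

[BWW] W. Bryc, Y. Wang, J. Wesołowski, From the asymmetric simple exclusion processes to the stationary measures of the KPZ fixed point on an interval, arXiv:2202.11869.

[BZ] W. Bryc, P. Zatitskii, A two-line representation of stationary measure for open TASEP, arXiv:2403.03275.

[DEL] B. Derrida, C. Enaud, J. L. Lebowitz, The asymmetric exclusion process and Brownian excursions, *J. Stat. Phys.* 115 (2004).

[DLS] B. Derrida, J. L. Lebowitz, E. R. Speer, Exact large deviation functional of a stationary open driven diffusive system: the asymmetric exclusion process, *J. Stat. Phys.* 110 (2003).

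[DR] A. Dunlap, L. Ryzhik, Viscous shock solutions to the stochastic Burgers equation, *Arch. Ration. Mech. Anal.* 242 (2021).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[HaY] Y. Hariya, M. Yor, Limiting distributions associated with moments of exponential Brownian functionals, *Studia Sci. Math. Hungar.* 41 (2004).

[HeY] M. Hegde, Z. Yang, Large deviation principle for the stationary measures of open asymmetric simple exclusion processes, arXiv:2412.12026.

[Im] J.-P. Imhof, Density factorizations for Brownian motion, meander and the three-dimensional Bessel process, and applications, *J. Appl. Probab.* 21 (1984).

[MY] H. Matsumoto, M. Yor, A relationship between Brownian motions with opposite drifts via certain enlargements of the Brownian filtration, *Osaka J. Math.* 38 (2001).

[NS] E. Nestoridi, D. Schmid, Approximating the stationary distribution of the ASEP with open boundaries, arXiv:2307.13577.

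[O] Z. Ouyang, Exponential functionals of two random walks and stationary measures of discrete growth processes, arXiv:2610.19673.

[Pi] J. W. Pitman, One-dimensional Brownian motion and the three-dimensional Bessel process, *Adv. Appl. Probab.* 7 (1975).

[Pr] A. Prékopa, On logarithmic concave measures and functions, *Acta Sci. Math. (Szeged)* 34 (1973).

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[S] T. Seppäläinen, Scaling for a one-dimensional directed polymer with boundary conditions, *Ann. Probab.* 40 (2012).

[SY] D. Schmid, Z. Yang, Sharp approximations for the stationary measures of the open ASEP I–III, arXiv:2610.37639, 2610.37636, 2610.37620.

[WY] Y. Wang, Z. Yang, From asymmetric simple exclusion processes with open boundaries to stationary measures of open KPZ fixed point: the shock region, arXiv:2406.09252.
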